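\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of Optimal Clustering in\\ Anisotropic Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Zhang proved that Lloyd's algorithm, adjusted to estimate the covariance matrices, attains the minimax misclustering rate in anisotropic Gaussian mixtures after $\log n$ iterations. We give a short proof that treats equal and unequal covariance matrices together. The misclassified points are counted directly, by one union bound over subsets of the sample, in place of the usual error decomposition and contraction argument. The proof works under weaker separation and shows that two iterations suffice. We also give short proofs of the matching lower bounds.
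\end{abstract}

\section{Introduction}

The Gaussian mixture model (GMM) is the standard setting for analyzing the accuracy of clustering methods. One observes
\begin{equation}\label{eq:gmm}
Y_j=\theta_{z_j^*}+\Sigma_{z_j^*}^{1/2}w_j,\qquad w_j\stackrel{iid}{\sim}\mathcal N(0,I_d),\quad j\in[n],
\end{equation}
and tries to recover the labels $z^*\in[k]^n$. The number of clusters $k\ge2$ is given, but the centers $\theta_a$ and the positive definite matrices $\Sigma_a$ are not.

When every $\Sigma_a$ is the identity, the optimal proportion of errors is $\exp(-(1+o(1))\Delta^2/8)$, where $\Delta$ is the smallest distance between two centers. Lu and Zhou \cite{LZ} showed that Lloyd's algorithm \cite{Lloyd} reaches this rate in $O(\log n)$ iterations. Gao and Zhang \cite{GZ} developed a general method for proving such results. It splits the loss of an iterate into an ideal error and several remainders, and shows that the remainders contract.

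Chen and Zhang \cite{CZ,CZ24} settled the anisotropic case, both for a common covariance matrix (Model 1) and for cluster-specific ones (Model 2). Their main results, Theorems 2.2 and 3.2 of \cite{CZ}, say that an \emph{adjusted Lloyd's algorithm} is rate-optimal after $\log n$ iterations. The proofs follow \cite{GZ}, with three remainder terms in Model 1 and six in Model 2. Model 2 also needs a four-case study of quadric decision boundaries, once for the upper bound and once for the lower bound. Later work has gone in other directions. Dreveton et al.\ \cite{DGGT} apply the decomposition to Laplace and exponential family mixtures. Bing, Kong and Li \cite{BKL} prove a contraction for the usual EM algorithm under Model 1, with an unspecified constant in the exponent. Huang and Gu \cite{HG} treat high-dimensional data after a spectral projection.

This paper gives a short proof of both theorems, based on two observations.

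The first concerns the count of errors. If the current parameter estimates are merely consistent, then every misclassified point has a large noise vector. A union bound over all subsets of the sample limits the number of such points, and it does so with the sharp exponent. The bound holds simultaneously for all consistent estimates, so there is nothing to contract. In Model 2 the first iteration is already optimal. In Model 1, where $d$ may be large, the first iteration leaves a term proportional to $d$, and the second removes it.

The second concerns the signal-to-noise ratio. In place of the decision boundary between two clusters, we use the radius at which their Mahalanobis balls first touch. The triangle inequality then does the work of the case analysis.

Several ingredients come from earlier work. Noise bounds that are uniform over subsets are used in \cite{LZ,CZ}, with unspecified constants, to control the parameter estimates. We take the idea of extracting the sharp exponent from such a bound from Fei and Chen's analysis of semidefinite relaxations \cite{FC}. The touching radius goes back to the minimax linear classifier of Anderson and Bahadur \cite{AB}, and the signal-to-noise ratio of \cite{HG} is a version of it for projected data. A two-round guarantee for EM, for spherical clusters whose separation grows with the dimension, is due to Dasgupta and Schulman \cite{DS}. The only results we use without proof are two textbook Gaussian inequalities, stated in Lemma \ref{lem:gauss}.

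\paragraph{Paper Organization.} Sections \ref{sec:1} and \ref{sec:2} state the lower and upper bounds for Models 1 and 2. Section \ref{sec:proofs} proves them, and Section \ref{sec:tech} contains the probabilistic estimates.

\paragraph{Notation.} We write $[m]=\{1,\dots,m\}$. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $|\cdot|$ are the operator norm, the Frobenius norm and the determinant, and $\preceq$ is the positive semidefinite order. Let $n_a=|\{j:z_j^*=a\}|$ and $\|x\|_a=\|\Sigma_a^{-1/2}x\|$, and let $p_a$ be the density of $\mathcal N(\theta_a,\Sigma_a)$. All parameters may depend on $n$, and all assertions are for sufficiently large $n$. The constants $c,C>0$ depend only on the constants in the hypotheses and may change from line to line.

\section{GMM with a Common Unknown Covariance Matrix}\label{sec:1}

\subsection{Model}
\emph{Model 1} is \eqref{eq:gmm} with $\Sigma_1=\dots=\Sigma_k=\Sigma$.

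\paragraph{Signal-to-noise Ratio.} Separation is measured by
\[
\snr=\min_{a\ne b}\|\Sigma^{-1/2}(\theta_a-\theta_b)\|.
\]

\paragraph{Loss Function.} In both models, the output and the initialization are assessed respectively by
\[
h(z,z^*)=\min_{\psi}\frac1n\sum_{j=1}^n\ind{\psi(z_j)\ne z_j^*},\qquad
\ell(z,z^*)=\sum_{j=1}^n\|\theta_{z_j}-\theta_{z_j^*}\|_{z_j^*}^2,
\]
where $\psi$ ranges over the permutations of $[k]$. In \cite{CZ}, $\ell$ is defined with the Euclidean norm and is used after rescaling the data so that all covariance eigenvalues are of constant order (see the openings of Sections 5.2 and 6.2 there). In those units the two definitions agree up to constant factors. Some choice of units is needed, since shrinking the data does not affect the algorithm but makes the Euclidean loss of every labeling arbitrarily small.

\subsection{Minimax Lower Bound}
In the lower bounds, the centers and covariance matrices are fixed and only $z^*$ varies.

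\begin{theorem}\label{thm:low1}
Under Model 1, if $\snr\to\infty$, then
\[
\inf_{\hat z}\sup_{z^*\in[k]^n}\E h(\hat z,z^*)\ge\exp\Big(-(1+o(1))\frac{\snr^2}{8}\Big).
\]
If $\snr=O(1)$, the left side is bounded away from zero.
\end{theorem}

\subsection{Rate-Optimal Procedure}
For $z\in[k]^n$, let $\hat n_a(z)=|\{j:z_j=a\}|$ and
\[
\hat\theta_a(z)=\frac1{\hat n_a(z)}\sum_{j:z_j=a}Y_j,\qquad
\hat\Sigma_a(z)=\frac1{\hat n_a(z)}\sum_{j:z_j=a}(Y_j-\hat\theta_a(z))(Y_j-\hat\theta_a(z))^T.
\]

\paragraph{Algorithm 1 \cite{CZ}.} Start from labels $z^{(0)}$, which may depend on the data. For $t=1,2,\dots$, compute $\hat\theta_a$, $\hat\Sigma_a$ and the pooled matrix $\hat\Sigma=\sum_a(\hat n_a/n)\hat\Sigma_a$ from $z^{(t-1)}$, and set
\[
z_j^{(t)}=\argmin_{a\in[k]}\ (Y_j-\hat\theta_a)^T\hat\Sigma^{-1}(Y_j-\hat\theta_a),\qquad j\in[n].
\]
Ties are broken arbitrarily.

\begin{theorem}\label{thm:up1}
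Under Model 1, let $kd=O(\sqrt n)$, $\snr/\sqrt{\log k}\to\infty$, and $\min_an_a\ge\alpha n/k$ for a constant $\alpha>0$. Suppose that $\ell(z^{(0)},z^*)=o(n/k)$ with probability at least $1-\eta$. Then, with probability at least $1-\eta-n^{-1}-e^{-\snr}$, Algorithm 1 satisfies
\[
h(z^{(t)},z^*)\le\exp\Big(-(1+o(1))\frac{\snr^2}{8}\Big)\qquad\text{for all }t\ge2.
\]
\end{theorem}

This contains Theorem 2.2 of \cite{CZ}, which assumes $\snr/k\to\infty$ and a bounded condition number for $\Sigma$, and concludes for $t\ge\log n$.

\section{GMM with Cluster-Specific Unknown Covariance Matrices}\label{sec:2}

\subsection{Model}
\emph{Model 2} is \eqref{eq:gmm} with comparable covariance matrices: for a constant $\kappa\ge1$,
\begin{equation}\label{eq:kappa}
\Sigma_a\preceq\kappa^2\Sigma_b\qquad\text{for all }a,b\in[k].
\end{equation}
In \cite{CZ} the eigenvalues of all the $\Sigma_a$ are assumed to be of the same order, which implies \eqref{eq:kappa}. Model 1 is the case $\kappa=1$. Note that \eqref{eq:kappa} gives $\|x\|_a\le\kappa\|x\|_b$ and $|\Sigma_a|\le\kappa^{2d}|\Sigma_b|$.

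\paragraph{Signal-to-noise Ratio.} Let $B_{ab}=\{y:p_b(y)\ge p_a(y)\}$ and
\[
\snr'=2\min_{a\ne b}\ \min_{y\in B_{ab}}\|y-\theta_a\|_a.
\]
The substitution $y=\theta_a+\Sigma_a^{1/2}x$ turns this into the definition in \cite{CZ}. Our proofs use instead the \emph{touching radii}
\[
R_{ab}=\min_{y\in\mathbb R^d}\max\{\|y-\theta_a\|_a,\|y-\theta_b\|_b\},\qquad R=\min_{a\ne b}R_{ab}.
\]
Taking $y=\theta_b$, and applying the triangle inequality at the minimizer, we get
\begin{equation}\label{eq:R}
R_{ab}\le\|\theta_a-\theta_b\|_a\le(1+\kappa)R_{ab}.
\end{equation}
Under Model 1 the midpoint is a minimizer, so $R_{ab}=\|\theta_a-\theta_b\|_a/2$ and $R=\snr/2$.

\subsection{Minimax Lower Bound}

\begin{theorem}\label{thm:low2}
Under Model 2, if $\snr'/\sqrt d\to\infty$, then
\[
\inf_{\hat z}\sup_{z^*\in[k]^n}\E h(\hat z,z^*)\ge\exp\Big(-(1+o(1))\frac{\snr'^2}{8}\Big).
\]
If $\snr'=O(1)$ and $d=O(1)$, the left side is bounded away from zero.
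\end{theorem}

Theorem 3.1 of \cite{CZ} is stated without conditions on $d$ or the $\Sigma_a$, but its proof assumes $d=O(1)$ and eigenvalues of constant order, which is a case covered here. Some condition on $d$ is necessary. If $k=2$, $\theta_1=\theta_2$ and $\Sigma_2=4\Sigma_1$, then $\snr'=0$, although thresholding $\|Y_j-\theta_1\|_1$ is consistent as $d\to\infty$.

Let $\Omega_{ab}=\int\min\{p_a,p_b\}$, the smallest possible sum of the two error probabilities in testing $p_a$ against $p_b$. The next lemma relates $\Omega_{ab}$ and $\snr'$ to the touching radii.

\begin{lemma}[Testing Error and Touching Radius]\label{lem:radius}
Under \eqref{eq:kappa},
\[
\Omega_{ab}\ge\exp\Big(-\frac{(R_{ab}+2\kappa\sqrt d)^2}{2}\Big)\qquad\text{and}\qquad\Big|\frac{\snr'}2-R\Big|\le5\kappa\sqrt d.
\]
\end{lemma}

\subsection{Rate-Optimal Procedure}

\paragraph{Algorithm 2 \cite{CZ}.} Proceed as in Algorithm 1, but without pooling:
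\[
z_j^{(t)}=\argmin_{a\in[k]}\ (Y_j-\hat\theta_a)^T\hat\Sigma_a^{-1}(Y_j-\hat\theta_a)+\log|\hat\Sigma_a|,\qquad j\in[n].
\]

\begin{theorem}\label{thm:up2}
Under Model 2, let $k(d+\log n)=o(n)$, $\snr'/\sqrt{d+\log k}\to\infty$, and $\min_an_a\ge\alpha n/k$ for a constant $\alpha>0$. Suppose that $\ell(z^{(0)},z^*)=o(n/k)$ with probability at least $1-\eta$. Then, with probability at least $1-\eta-n^{-1}-e^{-\snr'}$, Algorithm 2 satisfies
\[
h(z^{(t)},z^*)\le\exp\Big(-(1+o(1))\frac{\snr'^2}{8}\Big)\qquad\text{for all }t\ge1.
\]
\end{theorem}

This contains Theorem 3.2 of \cite{CZ}, which assumes $k,d=O(1)$ and $\snr'\to\infty$, and concludes for $t\ge\log n$.

\section{Proofs in Sections \ref{sec:1} and \ref{sec:2}}\label{sec:proofs}

\subsection{Proofs for the Lower Bounds}

\begin{proof}[Proof of Lemma \ref{lem:radius}]
Let $y_0$ attain $R_{ab}$, let $w\sim\mathcal N(0,I_d)$, and let $q$ be the density of $y=y_0+\Sigma_a^{1/2}w$. For $e\in\{a,b\}$ we have $\|y-\theta_e\|_e\le R_{ab}+\kappa\|w\|$, so
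\[
p_e(y)/q(y)\ge\kappa^{-d}\exp\big(-(R_{ab}+\kappa\|w\|)^2/2\big).
\]
By Jensen's inequality,
\[
\log\Omega_{ab}\ge\E\log\frac{\min\{p_a(y),p_b(y)\}}{q(y)}\ge-d\log\kappa-\frac{(R_{ab}+\kappa\sqrt d)^2}2.
\]
Since $2\log\kappa\le\kappa^2$, the first claim follows.

For the second, any $y\in B_{ab}$ satisfies $\|y-\theta_b\|_b^2\le\|y-\theta_a\|_a^2+2d\log\kappa$. Hence $R\le\snr'/2+\kappa\sqrt d$. In the other direction, Lemma \ref{lem:gauss}(i) gives
\[
\Omega_{ab}\le\int_{B_{ab}}p_a+\int_{B_{ba}}p_b\le2\p(\|w\|\ge\snr'/2)\le2\exp\big(-(\snr'/2-\sqrt d)_+^2/2\big).
\]
Comparing this with the first claim for a pair with $R_{ab}=R$, we obtain
\[
\snr'/2\le R+2\kappa\sqrt d+\sqrt d+\sqrt{2\log2}\le R+5\kappa\sqrt d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:low1} and \ref{thm:low2}]
As in \cite{LZ,CZ}, we reduce to a two-point test. Take $a\ne b$ with $R_{ab}=R$, and draw $z^*$ uniformly from $\{a,b\}^n$. For $i\le n/2$, let $A_i$ be the event that
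\[
\ind{\hat z_{2i-1}=\hat z_{2i}}\ne\ind{z^*_{2i-1}=z^*_{2i}}.
\]
On $A_i$, every relabeling of $\hat z$ is wrong at one of these two indices, so $nh(\hat z,z^*)\ge\sum_i\ind{A_i}$. Given all labels and observations except those with index $2i$, the event $A_i$ is the failure of a test between the equally likely hypotheses $Y_{2i}\sim p_a$ and $Y_{2i}\sim p_b$. Thus $\p(A_i)\ge\Omega_{ab}/2$, and
\[
\sup_{z^*}\E h(\hat z,z^*)\ge\frac{\lfloor n/2\rfloor}{2n}\Omega_{ab}\ge\frac{\Omega_{ab}}6.
\]
Under Model 1, $\Omega_{ab}=2\p(\mathcal N(0,1)\ge\snr/2)$, which gives Theorem \ref{thm:low1}. Under Model 2, Lemma \ref{lem:radius} gives $\Omega_{ab}\ge\exp(-(\snr'/2+7\kappa\sqrt d)^2/2)$, and Theorem \ref{thm:low2} follows.
\end{proof}

\subsection{Proofs for the Upper Bounds}\label{sec:upper}

We prove Theorems \ref{thm:up1} and \ref{thm:up2} together. Under Model 1, replacing $Y_j$ by $\Sigma^{-1/2}Y_j$ changes neither the labels produced by Algorithm 1 nor $\snr$ nor $\ell$, so we take $\Sigma=I_d$. Under Model 2, Lemma \ref{lem:radius} gives $R=(1+o(1))\snr'/2$. In both models, therefore, the target rate is $\exp(-(1+o(1))R^2/2)$.

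Let $\tau=o(1)$ be such that $\ell(z^{(0)},z^*)\le\tau n/k$ with probability at least $1-\eta$. Define $\nu,\eps,\xi>0$ by
\[
\nu=\sqrt{\frac{k(d+\log n)}n},\qquad
\eps^4=\tau+\nu+\frac{\sqrt{\log k}}R+\frac{\sqrt d}R\,\ind{\text{Model 2}},\qquad
\xi=ne^{-(1-5\eps)R^2/2}.
\]
The hypotheses give $\eps\to0$. Since $\eps^4\ge1/(2R)$ and $\log k\le\eps^8R^2$, we also have
\begin{equation}\label{eq:eps}
\eps R\to\infty,\qquad k^2e^{-\eps R^2/2}\le e^{-3R},\qquad k^4\xi/n\le e^{-R^2/3}\le\eps^6.
\end{equation}

\paragraph{The Noise Event.} For $T\subset[n]$, let $W_T$ be the matrix with rows $w_j^T$, $j\in T$, and put
\[
s_T=(1-\eps)R\sqrt{|T|}+\sqrt{2\xi}.
\]
Under Model 1, let $u_{ab}=(\theta_b-\theta_a)/(2R_{ab})$, a unit vector. Lemma \ref{lem:noise} shows that the following bounds hold together with probability at least $1-n^{-1}-e^{-3R}$. For all nonempty $T\subset[n]$ and all $a\ne b$,
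\begin{align}
\|W_Tu_{ab}\|\le s_T\quad\text{and}\quad\|W_T\|&\le s_T+\sqrt d&&\text{under Model 1},\label{eq:N1}\\
\|W_T\|_F&\le s_T&&\text{under Model 2},\label{eq:N2}
\end{align}
and for all $a$, in both models,
\begin{equation}\label{eq:N3}
\bigg\|\frac1{n_a}\sum_{j:z_j^*=a}\binom1{w_j}\binom1{w_j}^T-I_{d+1}\bigg\|\le C\nu.
\end{equation}
We work on this event from now on. The rest of the section is deterministic.

\paragraph{One-step Analysis.} Measure the error of the estimates computed from $z$ by
\[
\delta(z)=\max_a\max\Big\{\|\hat\theta_a(z)-\theta_a\|_a,\ \|\Sigma_a^{-1/2}\hat\Sigma_a(z)\Sigma_a^{-1/2}-I_d\|\Big\},
\]
with $\delta(z)=\infty$ if a cluster is empty. The next iteration is well defined whenever $\delta(z)<1$. Let $D_a$ be the symmetric difference of $\{j:z_j=a\}$ and $\{j:z_j^*=a\}$, and put
\[
L(z)=\max_a\sum_{j\in D_a}R_{z_j^*z_j}^2.
\]
By \eqref{eq:R}, $L(z)\le\ell(z,z^*)$. We need one lemma for each half of an iteration.

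\begin{lemma}[Parameter Update]\label{lem:M}
For every $z\in[k]^n$ with $\gamma:=\nu+k(L(z)+\xi)/n\le c$, we have $\delta(z)\le C\gamma$.
\end{lemma}

\begin{proof}
Fix $a$, and write $D=D_a$ and $L=L(z)$, so that $|D|R^2\le L$. The size, mean and covariance of cluster $a$ are all recorded in the matrix
\[
M(z)=\frac1{n_a}\sum_{j:z_j=a}x_jx_j^T,\qquad
x_j=\binom1{\Sigma_a^{-1/2}(Y_j-\theta_a)}
=\binom1{\Sigma_a^{-1/2}(\theta_{z_j^*}-\theta_a)}+\binom0{\Sigma_a^{-1/2}\Sigma_{z_j^*}^{1/2}w_j}.
\]
Let $X$ be the matrix with rows $x_j^T$, $j\in D$, and split it according to the two summands. By \eqref{eq:R}, the first part has squared Frobenius norm at most $|D|+(1+\kappa)^2L\le CL$. The second part has operator norm $\|W_D\|$ under Model 1, and at most $\kappa\|W_D\|_F$ under Model 2. Since $s_D\le\sqrt L+\sqrt{2\xi}$, \eqref{eq:N1} and \eqref{eq:N2} give $\|X\|^2\le C(L+\xi+d)$.

The matrix $n_a(M(z)-M(z^*))=\sum_{j\in D}\pm x_jx_j^T$ lies between $-X^TX$ and $X^TX$. Using \eqref{eq:N3}, $n_a\ge\alpha n/k$ and $kd/n\le\nu$, we obtain
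\[
\beta:=\|M(z)-I_{d+1}\|\le C\nu+\|X\|^2/n_a\le C\gamma.
\]
Take $c$ so small that $\beta\le1/2$. The top left entry $\pi=\hat n_a(z)/n_a$ of $M(z)$ satisfies $|\pi-1|\le\beta$, so the cluster is nonempty, and
\[
M(z)=\pi\begin{pmatrix}1&\mu^T\\ \mu&\Gamma+\mu\mu^T\end{pmatrix},\qquad
\mu=\Sigma_a^{-1/2}(\hat\theta_a(z)-\theta_a),\quad\Gamma=\Sigma_a^{-1/2}\hat\Sigma_a(z)\Sigma_a^{-1/2}.
\]
The other blocks give $\|\mu\|\le2\beta$ and $\|\Gamma-I_d\|\le4\beta+\|\mu\|^2\le6\beta$.
\end{proof}

\begin{lemma}[Label Update]\label{lem:E}
Suppose $\delta=\delta(z)\le\eps^3$, and let $z'$ be the result of one iteration from $z$. For $a\ne b$, the set $T=\{j:z_j^*=a,\ z_j'=b\}$ satisfies
\[
|T|R_{ab}^2\le\begin{cases}C\eps^{-2}(\xi+d\delta^2)&\text{under Model 1},\\ C\eps^{-2}\xi&\text{under Model 2}.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is nonempty.

\emph{Model 1.} The pooled matrix is a convex combination of the $\hat\Sigma_a$, so $\|\hat\Sigma-I_d\|\le\delta$ and $\|\hat\Sigma^{-1}-I_d\|\le2\delta$. Hence $\hat u=\hat\Sigma^{-1}(\hat\theta_b-\hat\theta_a)/(2R_{ab})$ satisfies $\|\hat u-u_{ab}\|\le4\delta$. Each $j\in T$ prefers $b$ to $a$, which means
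\[
\big\langle Y_j-(\hat\theta_a+\hat\theta_b)/2,\ \hat u\big\rangle\ge0.
\]
The first argument is within $\delta$ of $w_j-R_{ab}u_{ab}$, so
\[
\langle w_j,\hat u\rangle\ge(1-4\delta)R_{ab}-\delta(1+4\delta)\ge(1-7\delta)R_{ab}.
\]
Summing squares over $T$ and using \eqref{eq:N1},
\[
(1-7\delta)R_{ab}\sqrt{|T|}\le\|W_T\hat u\|\le\|W_Tu_{ab}\|+4\delta\|W_T\|\le(1+4\delta)s_T+4\delta\sqrt d.
\]
Now $s_T\le(1-\eps)R_{ab}\sqrt{|T|}+\sqrt{2\xi}$ and $\delta\le\eps^3$. Rearranging gives $\frac\eps2R_{ab}\sqrt{|T|}\le2\sqrt\xi+4\delta\sqrt d$.

\emph{Model 2.} We have $(1-\delta)\Sigma_e\preceq\hat\Sigma_e\preceq(1+\delta)\Sigma_e$ for every $e\in[k]$. With \eqref{eq:kappa}, this gives $\log|\hat\Sigma_a|-\log|\hat\Sigma_b|\le Cd$. Each $j\in T$ prefers $b$ to $a$, so
\[
\frac{\|Y_j-\theta_b\|_b-\delta}{\sqrt{1+\delta}}
\le\|\hat\Sigma_b^{-1/2}(Y_j-\hat\theta_b)\|
\le\|\hat\Sigma_a^{-1/2}(Y_j-\hat\theta_a)\|+C\sqrt d
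\le\frac{\|w_j\|+\delta}{\sqrt{1-\delta}}+C\sqrt d.
\]
Also $\|Y_j-\theta_a\|_a=\|w_j\|$. Taking $y=Y_j$ in the definition of $R_{ab}$ therefore gives
\[
R_{ab}\le(1+2\delta)\|w_j\|+C\sqrt d.
\]
Since $\sqrt d\le\eps^4R_{ab}$, we get $\|w_j\|\ge(1-\eps/2)R_{ab}$. Summing squares and using \eqref{eq:N2}, we obtain $(1-\eps/2)R_{ab}\sqrt{|T|}\le s_T$, so that $\frac\eps2R_{ab}\sqrt{|T|}\le\sqrt{2\xi}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:up1} and \ref{thm:up2}]
The noise event and the bound $\ell(z^{(0)},z^*)\le\tau n/k$ hold together with probability at least $1-\eta-n^{-1}-e^{-3R}$. This suffices, because $3R$ exceeds $\snr$ under Model 1 and $\snr'$ under Model 2. Write $\delta_t=\delta(z^{(t)})$.

By Lemma \ref{lem:M} and \eqref{eq:eps}, $\delta_0\le C\eps^4\le\eps^3$. Suppose that $\delta_{t-1}\le\eps^3$. Each $D_a$ is a union of fewer than $2k$ of the sets in Lemma \ref{lem:E}, so
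\[
L(z^{(t)})\le Ck(\eps^{-2}\xi+d\eps^4),
\]
where the term $d\eps^4$ occurs only under Model 1. In that model $k^2d/n\le C/d$. Lemma \ref{lem:M} and \eqref{eq:eps} now give, in both models,
\begin{equation}\label{eq:delta}
\delta_t\le C\Big(\nu+\frac{k^2\xi}{n\eps^2}+\frac{\eps^4}d\Big)\le C\eps^4\le\eps^3.
\end{equation}
The constants do not depend on $t$, so \eqref{eq:delta} holds for all $t\ge1$ by induction. Under Model 1 we have $d\nu^2=O(1)$ and $d\le n$. Hence \eqref{eq:delta} and \eqref{eq:eps} also give
\[
d\delta_t^2\le C\Big(1+\xi\cdot\frac{k^4\xi}{n\eps^4}\Big)\le C(1+\xi)\qquad\text{for all }t\ge1.
\]

Let $t\ge2$ under Model 1, or $t\ge1$ under Model 2. By Lemma \ref{lem:E}, for $a\ne b$ the number $m$ of points with $z_j^*=a$ and $z_j^{(t)}=b$ satisfies
\[
m\le\frac{C(1+\xi)}{(\eps R)^2}\le\frac{1+\xi}2.
\]
As $m$ is a nonnegative integer, this forces $m\le\xi$. Summing over the pairs $(a,b)$, we conclude that
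\[
h(z^{(t)},z^*)\le\frac{k^2\xi}n=\exp\Big(-(1+o(1))\frac{R^2}2\Big).\qedhere
\]
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:gauss}
Let $G$ be an $m\times d$ matrix of independent $\mathcal N(0,1)$ entries, and let $s\ge0$.
\begin{enumerate}
\item[(i)] If $f$ is $1$-Lipschitz for the Frobenius norm, then $\p(f(G)\ge\E f(G)+s)\le e^{-s^2/2}$.
\item[(ii)] $\E\|G\|\le\sqrt m+\sqrt d$. If $m\ge d$, then with probability at least $1-2e^{-s^2/2}$ every singular value of $G$ is within $\sqrt d+s$ of $\sqrt m$.
\end{enumerate}
\end{lemma}

Part (i) is \cite[Theorem 5.6]{BLM}. Part (ii) is \cite[Theorem 5.32 and Corollary 5.35]{V}.

\begin{lemma}\label{lem:noise}
In the setting of Section \ref{sec:upper}, the bounds \eqref{eq:N1}--\eqref{eq:N3} for the relevant model hold together with probability at least $1-n^{-1}-e^{-3R}$.
\end{lemma}

\begin{proof}
Fix a nonempty $T$. The left sides in \eqref{eq:N1} and \eqref{eq:N2} are $1$-Lipschitz functions of $W_T$, with means at most $\sqrt{|T|}$, $\sqrt{|T|}+\sqrt d$ and $\sqrt{d|T|}$ respectively. We have $\eps R\ge1$, and $\eps R\ge\sqrt d$ under Model 2. So each right side exceeds the corresponding mean by at least $(1-2\eps)R\sqrt{|T|}+\sqrt{2\xi}$. By Lemma \ref{lem:gauss}(i), each inequality fails with probability at most
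\[
\exp\Big(-\frac{(1-4\eps)R^2|T|}2-\xi\Big)\le e^{-\eps R^2/2}\,e^{-\xi}\Big(\frac\xi n\Big)^{|T|}.
\]
There are at most $k^2$ inequalities for each $T$, and
\[
\sum_{T\subset[n]}(\xi/n)^{|T|}=(1+\xi/n)^n\le e^\xi.
\]
By \eqref{eq:eps}, the total failure probability is at most $k^2e^{-\eps R^2/2}\le e^{-3R}$.

For \eqref{eq:N3}, let $G=W_{\{j:z_j^*=a\}}$ and let $\bar w$ be the average of its rows. The matrix in \eqref{eq:N3} has diagonal blocks $0$ and $G^TG/n_a-I_d$, and off-diagonal block $\bar w$. Take $s=\sqrt{2\log(3kn)}$, so that $r:=(\sqrt d+s)/\sqrt{n_a}\le C\nu=o(1)$. By Lemma \ref{lem:gauss}, with probability at least $1-1/(kn)$ we have $\|\bar w\|\le r$ and $\|G^TG/n_a-I_d\|\le2r+r^2$. A union bound over $a$ completes the proof.
\end{proof}

\end{document}
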